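\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\dax}{dax}
\DeclareMathOperator{\Dax}{Dax}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}

\title[A short proof of the topological Dax isomorphism]
{A short proof of the Dax isomorphism for topological $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

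\begin{document}

\begin{abstract}
Lin, Xie and Zhang extended the Dax isomorphism to locally flat arcs, and to arbitrary topologically embedded arcs, in an oriented topological $4$-manifold. We give a short proof of their theorem, including naturality and the comparison with the smooth case. Loops of both kinds of arcs are deformed to smooth loops by explicit forms of the Alexander trick. The rest follows from the smooth theorem and Cha's homological Dax invariant, which we construct as an intersection number in the universal cover.
\end{abstract}

\maketitle

\section{Introduction}

The fundamental group of the space of smooth arcs in a $4$-manifold is described by an exact sequence that goes back to Dax \cite{Dax} and was put in geometric form by Gabai \cite{Gabai}; see also \cite{Kos,KT}. Lin, Xie and Zhang \cite{LXZ} showed that the sequence persists when neither the manifold nor the arcs are smooth. This note gives a simpler proof of their result.

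Throughout, $I=[0,1]$, and $X$ is a connected oriented topological $4$-manifold, possibly non-compact, with $\partial X\neq\emptyset$. We are given a smooth structure near $\partial X$, distinct points $p_0,p_1\in\partial X$, and at each $p_i$ the germ of a smooth arc transverse to $\partial X$. An \emph{arc} is an embedding $I\to X$ from $p_0$ to $p_1$ with these germs.

We write $\Emb^{top}(I,X)$ for the space of all arcs in the compact-open topology, and $\Emb^{lf}(I,X)$ for the simplicial set of locally flat families of arcs over simplices. For smooth $X$, we write $\Emb^{sm}(I,X)$ for the space of smooth arcs in the $C^\infty$ topology. To map it to $\Emb^{lf}(I,X)$, one replaces it by the weakly equivalent simplicial set of smooth families.

\begin{Theorem}[{\cite[Theorem 1.1]{LXZ}}]\label{thm_main}\leavevmode
\begin{enumerate}
\item The natural map $|\Emb^{lf}(I,X)|\to\Emb^{top}(I,X)$ is bijective on $\pi_0$ and on $\pi_1$.
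\item For every base point $f_0\in\Emb^{top}(I,X)$ there is an exact sequence
\begin{equation}\label{eqn_Dax}
\pi_3(X)\to\bZ[\pi_1(X)\setminus\{1\}]\to\pi_1\Emb^{top}(I,X)\to\pi_2(X)\to0.
\end{equation}
\item Let $X\subset X'$ be a codimension-zero submanifold with the induced orientation, and let $p_0,p_1$ be interior points of $\partial X\cap\partial X'$. Then the inclusion induces a commutative diagram
\[
\begin{tikzcd}[column sep=small]
\pi_3(X)\ar[r]\ar[d]&\bZ[\pi_1(X)\setminus\{1\}]\ar[r]\ar[d]&
\pi_1\Emb^{top}(I,X)\ar[r]\ar[d]&\pi_2(X)\ar[r]\ar[d]&0\\
\pi_3(X')\ar[r]&\bZ[\pi_1(X')\setminus\{1\}]\ar[r]&
\pi_1\Emb^{top}(I,X')\ar[r]&\pi_2(X')\ar[r]&0.
\end{tikzcd}
\]
\item For smooth $X$, the map $\Emb^{sm}(I,X)\to\Emb^{top}(I,X)$ is bijective on $\pi_0$ and on $\pi_1$, and it identifies the classical Dax sequence with \eqref{eqn_Dax}.
\end{enumerate}
\end{Theorem}

We base $X$ at $p_0$, or equivalently at any point of $f_0$. In (3), the second vertical map sends a group element to $0$ if its image in $\pi_1(X')$ is trivial.

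The proof has three steps. Propositions \ref{prop_lf} and \ref{prop_top} deform locally flat loops and arbitrary loops to smooth ones. Proposition \ref{prop_dax} counts double points without a smooth structure. Apart from textbook material, we quote the smooth Dax theorem, isotopy extension, and two theorems of Quinn. All four are stated below, and all four are also used in \cite{LXZ}. No result of \cite{LXZ,Cha,CK} is assumed.

\begin{remark}
The three steps compare with earlier work as follows.

\emph{Locally flat loops.} The proofs in \cite[Proposition 2.1]{LXZ} and in Cha--Kim \cite[Section 2.2]{CK} subdivide the loop, connect the division points to smooth arcs, and fill in the resulting squares using the contractibility of $\Emb^{lf}(I,D^4)$. The moving tube that we use appears in \cite{CK}. We pull an entire approximating loop back into one fixed tube, where the single formula \eqref{eqn_lf} gives the homotopy. This needs no subdivision, and not even the connectedness of $\Emb^{lf}(I,D^4)$.

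\emph{Arbitrary loops.} Following Cerf \cite{Cerf} and Robinson (see \cite[Remark 1.3]{LXZ}), the proof of \cite[Proposition 2.6]{LXZ} first establishes a uniform local simple connectivity, using spanning disks and the Dax theorem for $D^4$. It then applies this on fine subdivisions to connect a sequence of approximations. We keep the idea that the double points of a close approximation cut off small loops and can be removed locally. However, we choose only one generic homotopy, and we remove its double points by the formula \eqref{eqn_cone}.

\emph{Counting double points.} Independence of the smooth structure is proved in \cite{LXZ} by embedding calculus and a spectral sequence. Replacing this by an intersection number with the diagonal is due to Cha \cite{Cha}, who thereby obtained a shorter proof of the topological Dax isomorphism. Our invariant is his, and we claim only a quicker construction. The one in \cite[Section 2]{Cha} isolates the double points with each label in a submanifold and controls these choices under perturbation. We lift to the universal cover, as is done with the configuration spaces of \cite{BG} and \cite[Section 3.2]{LXZ}, and then there is nothing to choose.
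\end{remark}

\begin{remark}\label{rem_neat}
Call a family $\{f_u\}$ of paths from $p_0$ to $p_1$ \emph{neat} if each $f_u$ maps $(0,1)$ into $\Int X$ and is given by the prescribed germs on $[0,\epsilon]\cup[1-\epsilon,1]$, with $\epsilon>0$ independent of $u$. Take a smooth collar of $\partial X$ in which the germs are vertical. Push $X$ into itself along the collar, push $I$ into itself likewise, and reattach the ends of each path to $p_0,p_1$ by vertical segments. This deforms every family to a neat one. The deformation preserves neatness, as well as families of smooth, locally flat or topological embeddings. Hence all homotopy sets below can be computed with neat families, and we use such families without further comment.
\end{remark}

\section{Surjectivity on \texorpdfstring{$\pi_0$ and $\pi_1$ when $X$}{pi0 and pi1 when X} is smooth}
\label{sec_smooth}

In this section $X$ is smooth, and distances refer to a Riemannian metric. We begin with locally flat arcs.

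\begin{Proposition}\label{prop_lf}
The map $\Emb^{sm}(I,X)\to\Emb^{lf}(I,X)$ is surjective on $\pi_0$, and on $\pi_1$ at every smooth base point.
\end{Proposition}

We recall three known facts. The first is general position.

\begin{Lemma}\label{lem_gp}
Let $\{f_u\}_{u\in P}$ be a neat family of paths, where $P$ is a smooth manifold of dimension at most $2$, possibly non-compact or with corners. Suppose that it is a smooth family of embeddings near a closed set $P_0\subset P$, and let $\delta\colon P\to(0,\infty)$ be continuous. Then there is a smooth neat family of immersions $\{F_u\}$ such that:
\begin{enumerate}
\item $\dist_{C^0}(F_u,f_u)<\delta(u)$ for all $u$, and $F_u=f_u$ for $u\in P_0$;
\item $F_u$ is an embedding for $u$ outside a closed discrete set $S\subset P$, which is empty if $\dim P\le1$;
\item for $u\in S$ there is exactly one pair $x<y$ with $F_u(x)=F_u(y)$, and it gives a transverse double point of the track $(u,x)\mapsto(u,F_u(x))$.
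\end{enumerate}
\end{Lemma}

\begin{proof}
Apply Whitney approximation and multijet transversality \cite[Theorem II.4.13]{GG} in the strong topology, keeping the family fixed over $P_0$ and near $\partial I$. In the parameter space, a double point has codimension $2$, a zero of the derivative has codimension $3$, and two or more coincident pairs have codimension at least $4$.
\end{proof}

We call a smooth neat family of immersions \emph{generic} if it satisfies (2) and (3).

\begin{Theorem}[{Isotopy extension \cite[Corollary 1.4]{EK}}]\label{thm_EK}
Every neat locally flat isotopy of arcs $\{f_t\}_{t\in[0,1]}$ has the form $f_t=h_tf_0$, where $\{h_t\}$ is an ambient isotopy with $h_0=\id$, supported in a compact subset of $\Int X$.
\end{Theorem}

To keep the support away from $\partial X$, apply the usual statement outside a thin collar in which the arcs are vertical, and taper the isotopy off across the collar.

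\begin{Theorem}[Quinn]\label{thm_arc}
Every locally flat arc in the smooth manifold $X$ is joined to a smooth arc by a neat locally flat isotopy.
\end{Theorem}

This is the straightening of $1$-handles \cite[Theorem 2.2.2]{Quinn}, applied to a normal bundle of the arc that is smooth near its ends \cite[Section 9.3]{FQ}.

\begin{proof}[Proof of Proposition \ref{prop_lf}]
Theorem \ref{thm_arc} is the statement about $\pi_0$. Let $\{f_t\}_{t\in[0,1]}$ be an edge loop in $\Emb^{lf}(I,X)$ based at a smooth arc $f_0=f_1$ and constant near $t=0,1$. Applying Theorem \ref{thm_EK} to its edges in turn, write $f_t=h_tf_0$. Let $T=I\times\bR^3$ be an open tubular neighborhood of $f_0$, with $f_0(x)=(x,0)$.

The set $\{(t,z)\mid z\in h_t(T)\}$ is an open neighborhood of the track of $\{f_t\}$. So Lemma \ref{lem_gp} gives a smooth loop of arcs $\{e_t\}$, based at $f_0$, with $e_t(I)\subset h_t(T)$. Then $\{h_t^{-1}e_t\}$ is a locally flat loop in $T$, also based at $f_0$. By Theorem \ref{thm_EK},
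\[
h_t^{-1}e_t=k_tf_0
\]
for an isotopy $\{k_t\}$ of $\bR^4$ with $k_0=\id$ and compact support in $(0,1)\times\bR^3$. Note that $k_1$ fixes the axis $\bR\times\{0\}$ pointwise.

For $0<r\le1$, let $\rho_r$ be the dilation of $\bR^4$ with center $(\frac12,0)$ and ratio $r$. Put $k_t^r=\rho_rk_t\rho_r^{-1}$ and $k_t^0=\id$. This is the Alexander isotopy: a continuous family of homeomorphisms, supported in a compact subset of $(0,1)\times\bR^3$. We extend them from $T$ to $X$ by the identity. The family
\begin{equation}\label{eqn_lf}
h_t\,k_t^r\,f_0,\qquad (t,r)\in[0,1]^2,
\end{equation}
is locally flat, being the image of $f_0$ under a family of homeomorphisms. It equals $f_t$ for $r=0$ and $e_t$ for $r=1$. It equals $f_0$ for $t=0,1$, because $k_0^r$ and $k_1^r$ fix the axis. Thus the two loops are homotopic.
\end{proof}

We turn to arcs that may be wild.

\begin{Proposition}\label{prop_top}
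The map $\Emb^{sm}(I,X)\to\Emb^{top}(I,X)$ is surjective on $\pi_0$, and on $\pi_1$ at every smooth base point.
\end{Proposition}

The next lemma removes a double point by shrinking its loop radially. Other parts of the arc may pass nearby, but they are not in the way if the center is generic.

\begin{Lemma}\label{lem_cone}
Let $\{F_u\}$ be a generic family defined for $u$ near $0\in\bR^2$. Suppose that $f=F_0$ has a double point $f(x_0)=f(y_0)$, $x_0<y_0$, and that $f([x_0,y_0])$ lies in an open set $B\subset\Int X$ diffeomorphic to $\bR^4$. Then for every sufficiently small round disk $D$ centered at $0$, there is a map $G\colon D\to\Emb^{top}(I,X)$ with $G=F$ on $\partial D$ and $\dist_{C^0}(G_u,F_u)\le\diam B$ for all $u\in D$.
\end{Lemma}

\begin{proof}
Identify $B$ with $\bR^4$. The secant lines and the tangent lines of the curve $f|_{f^{-1}(B)}$ are swept out by smooth maps of three and two variables, so their union has measure zero. Place the origin of $B$ outside this union. Translate the parameter interval $I$ and choose $0<a<b$ so that
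\[
x_0,y_0\in(-a,a),\qquad f([-b,b])\subset B.
\]

We claim that if $D$ is small, then for all $u\in D$ we have $F_u([-b,b])\subset B$ and
\begin{equation}\label{eqn_claim}
|x|\le b,\quad y\ne x,\quad F_u(y)\in[0,1]\cdot F_u(x)
\quad\Longrightarrow\quad x,y\in[-a,a].
\end{equation}
The inclusion holds by continuity. If \eqref{eqn_claim} fails for arbitrarily small $u$, there are counterexamples $(u_n,x_n,y_n)\to(0,x,y)$. Then $f(y)\in[0,1]\cdot f(x)$ and $\{x,y\}\ne\{x_0,y_0\}$. If $x\neq y$, then $f(x)\ne f(y)$, and the secant line through these points contains the origin. If $x=y$, divide the equation
\[
F_{u_n}(x_n)\wedge\bigl(F_{u_n}(y_n)-F_{u_n}(x_n)\bigr)=0
\]
by $y_n-x_n$. In the limit $f(x)\wedge f'(x)=0$, so a tangent line contains the origin. Both cases are impossible, which proves the claim.

Take $D$ so small that, in addition, $F_u$ is embedded for $u\in D\setminus\{0\}$, and rescale $D$ to be the unit disk. Let $\lambda_u(x)$ equal $|u|$ for $|x|\le a$, equal $1$ for $|x|\ge b$, and be affine on the two remaining intervals. Define $G$ by
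\begin{equation}\label{eqn_cone}
G_u\bigl(\lambda_u(x)\,x\bigr)=\lambda_u(x)\,F_u(x),
\end{equation}
where the right side means $F_u(x)$ for $|x|\ge b$. The map $(u,x)\mapsto(u,\lambda_u(x)x)$ is a continuous surjection of $D\times I$ onto itself, hence a quotient map. Its only non-trivial fiber is $\{0\}\times[-a,a]$, on which the right side of \eqref{eqn_cone} vanishes. So $G$ is well defined and continuous. It equals $F$ when $|u|=1$ or $|x|\ge b$, and both $G_u$ and $F_u$ map $[-b,b]$ into $B$.

It remains to show that $G_u$ is injective. Suppose $\lambda_u(x)F_u(x)=\lambda_u(y)F_u(y)$ with $x\neq y$. If $\lambda_u(x)<\lambda_u(y)$, then \eqref{eqn_claim} applies and puts $x,y$ in $[-a,a]$, where $\lambda_u$ is constant. This is a contradiction, so by symmetry $\lambda_u(x)=\lambda_u(y)$. Either this number is $0$, or $F_u(x)=F_u(y)$. In both cases $u=0$ and $x,y\in[-a,a]$, so that $\lambda_u(x)x=\lambda_u(y)y$.
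\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_top}]
Let $\{f_t\}_{t\in Q}$ be either a single arc, with $Q$ a point, or a loop, with $Q=[0,1]$, that equals the smooth base point for $t$ near $\partial Q$. Regard it as a family over $Q\times(0,1]$ that is independent of the second coordinate $r$. Lemma \ref{lem_gp} gives a generic family $\{F_{t,r}\}$ with
\[
\dist_{C^0}(F_{t,r},f_t)<r,\qquad F_{t,r}=f_t\ \text{ for }t\in\partial Q.
\]
Setting $F_{t,0}=f_t$ extends it continuously to $Q\times[0,1]$. If $Q$ is a point, all members of this family are embedded, and we are done.

For a loop, let $u=(t,r)$ belong to the singular set $S$, with $F_u(x)=F_u(y)$ and $x<y$. Then $\dist(f_t(x),f_t(y))<2r$. Since $\{f_t\}$ is a compact family of injective maps, $y-x$ tends to $0$ uniformly as $r\to0$. Hence so does the diameter of $F_u([x,y])$. For small $r$ these sets lie in a fixed compact subset of $\Int X$, because $F_u$ is a fixed embedding near $\partial I$. So there is $r_0\in(0,1)$ such that, when $r\le r_0$, the set $F_u([x,y])$ lies in an open geodesic ball $B_u\cong\bR^4$ in $\Int X$, with $\diam B_u\to0$ as $r\to0$. As $S$ is countable, we may assume that it misses $Q\times\{r_0\}$.

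Restrict $F$ to $Q\times[0,r_0]$, and apply Lemma \ref{lem_cone} on pairwise disjoint interior disks around the points of $S$. For each $c>0$, only finitely many of these points have $r\ge c$. Thus the modifications have disjoint supports and sizes tending to $0$, so performing them in succession converges uniformly. The limit is a based homotopy in $\Emb^{top}(I,X)$ from $\{f_t\}$ to the smooth loop $\{F_{t,r_0}\}$.
\end{proof}

\section{The Dax invariant without a smooth structure}
\label{sec_dax}

Write $\Lambda=\bZ[\pi_1(X)\setminus\{1\}]$, and let $\Map(I,X)$ be the space of all paths from $p_0$ to $p_1$. Concatenation with the reverse of $f_0$ identifies $\pi_k(\Map(I,X),f_0)$ with $\pi_{k+1}(X)$. For $c=sm$ or $top$, put
\[
K^c=\ker\bigl(\pi_1\Emb^c(I,X)\to\pi_1\Map(I,X)=\pi_2(X)\bigr).
\]

We first recall the classical theorem. Let $X$ be smooth, and let $F=\{F_u\}_{u\in D^2}$ be a generic family with $F_u$ embedded for $u\in S^1$. A double point $p$, given by $F_u(x)=F_u(y)$ with $x<y$, has a label
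\[
g_p=\bigl[F_u|_{[0,x]}\cdot(F_u|_{[0,y]})^{-1}\bigr]\in\pi_1(X).
\]
It also has a sign $\varepsilon_p$, the intersection sign of the two ordered sheets of the track. The Dax count of $F$ is
\begin{equation}\label{eqn_count}
\sum_{g_p\ne1}\varepsilon_p\,g_p\in\Lambda.
\end{equation}

\begin{Theorem}[{\cite{Dax}, \cite[Theorem 3.7]{Gabai}; see also \cite{Kos,KT}}]\label{thm_smooth}
Let $X$ and $f_0$ be smooth. Applied to families that equal $f_0$ over $S^1$, the count \eqref{eqn_count} defines a homomorphism $d\colon\pi_3(X)\to\Lambda$. Applied to null-homotopies in $\Map(I,X)$ of loops of smooth arcs, it defines an isomorphism
\[
\Dax^{sm}\colon K^{sm}\to\Lambda/\Ima d.
\]
\end{Theorem}

The non-compact case follows from the compact one by exhaustion. The maps of the classical Dax sequence are $d$, the map $\Lambda\to K^{sm}$ given by $(\Dax^{sm})^{-1}$, and the map $\pi_1\Emb^{sm}(I,X)\to\pi_2(X)$, which is onto by Lemma \ref{lem_gp}.

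Now let $X$ be a topological manifold again.

\begin{Proposition}[{Compare \cite{Cha}}]\label{prop_dax}
There is an invariant $\dax(F)\in\Lambda$ of free homotopy classes of maps of pairs
\[
F\colon(D^2,S^1)\to\bigl(\Map(I,X),\Emb^{top}(I,X)\bigr)
\]
with the following properties.
\begin{enumerate}
\item It is a homomorphism on $\pi_2(\Map(I,X),\Emb^{top}(I,X),f_0)$ for every $f_0$.
\item It equals \eqref{eqn_count} if $F$ is generic for some smooth structure on $X$.
\item It is natural for the inclusions in Theorem \ref{thm_main}(3).
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\widetilde X$ be the universal cover and $\Delta\subset\widetilde X^2$ the diagonal. The orientation of $X$ gives a Thom class $U\in H^4(\widetilde X^2,\widetilde X^2\setminus\Delta)$; see \cite[Section 6.2]{Spanier}. (The boundary plays no role, since we may attach an open collar.) Take $F$ to be neat, and let $\widetilde F_u$ be the lift of $F_u$ starting at a fixed lift of $p_0$. Consider the $4$-ball
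\[
W=D^2\times\{(x,y)\mid0\le x\le y\le1\}
\]
and, for $g\in\pi_1(X)\setminus\{1\}$, the map
\[
\Phi_g\colon W\to\widetilde X^2,\qquad
\Phi_g(u,x,y)=\bigl(\widetilde F_u(x),\,g\widetilde F_u(y)\bigr).
\]
If $\Phi_g(u,x,y)\in\Delta$, then $F_u(x)=F_u(y)$, and $x\ne y$ because $g$ has no fixed points. Hence $u\notin S^1$, and $0<x<y<1$ by neatness. So $\Phi_g(\partial W)$ misses $\Delta$, and we may define
\[
\dax(F)=\sum_{g\ne1}n_g\,g,\qquad n_g=\bigl\langle\Phi_g^*U,[W,\partial W]\bigr\rangle.
\]
The sum is finite, since the compact image of $\widetilde F$ meets only finitely many of its translates. A neat homotopy of $F$ changes each $\Phi_g$ by a homotopy of maps $(W,\partial W)\to(\widetilde X^2,\widetilde X^2\setminus\Delta)$, so it preserves $n_g$.

(1) For a product of two classes, $W$ is divided into two halves by a wall on which $F_u=f_0$. Each $\Phi_g$ misses $\Delta$ on the wall, so the numbers $n_g$ add.

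(2) For generic $F$, the map $\Phi_g$ meets $\Delta$ transversely, exactly at the double points with label $g$. The sign of such an intersection and the sign $\varepsilon_p$ are both given, up to a universal factor $\pm1$, by the Jacobian of $(u,x,y)\mapsto F_u(x)-F_u(y)$ in an oriented chart. We orient $W$, once and for all, so that they agree.

(3) Let $i\colon X\to X'$ be the inclusion, let $\tilde\imath\colon\widetilde X\to\widetilde X'$ be its based lift, and let $g'\in\pi_1(X')\setminus\{1\}$. Since $i$ is injective, the preimage of the diagonal under $\Phi_{g'}$ is the disjoint union of the compact sets $\Phi_g^{-1}(\Delta)$ with $i_*g=g'$. Only finitely many of them are non-empty. For each such $g$ we have $\Phi_{g'}=(\tilde\imath\times\tilde\imath)\Phi_g$. On interiors, $\tilde\imath$ is an orientation-preserving local homeomorphism, so near $\Delta$ the Thom class of $\widetilde X'$ pulls back to $U$. Excision gives $n_{g'}=\sum_{i_*g=g'}n_g$, as required.
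\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm_main}]
For any $X$ and $f_0$, the homotopy sequence of the pair gives an exact sequence
\[
\pi_3(X)\to\pi_2\bigl(\Map(I,X),\Emb^{top}(I,X),f_0\bigr)\to K^{top}\to1.
\]
Hence $\dax$ induces homomorphisms
\[
d\colon\pi_3(X)\to\Lambda,\qquad\Dax\colon K^{top}\to\Lambda/\Ima d.
\]
We will prove that
\begin{equation}\label{eqn_goal}
\Dax\text{ is bijective, and }\pi_1\Emb^{top}(I,X)\to\pi_2(X)\text{ is onto.}
\end{equation}
This gives Part (2), with $d$ and $\Dax^{-1}$ defining the first two maps. It also gives Part (3), because $d$ and $\Dax$ are natural by Proposition \ref{prop_dax}(3). Since $\dax$ is invariant under free homotopy, the truth of \eqref{eqn_goal} depends only on the path component of $f_0$.

\medskip
\noindent\textbf{The smooth case.}
The map $\pi_0\Emb^{sm}(I,X)\to\pi_0\Emb^{top}(I,X)$ is injective by Lemma \ref{lem_gp} and surjective by Proposition \ref{prop_top}. We may therefore assume that $f_0$ is smooth. By Proposition \ref{prop_top}, the map
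\[
\iota\colon\pi_1\Emb^{sm}(I,X)\to\pi_1\Emb^{top}(I,X)
\]
is onto. It commutes with the maps to $\pi_2(X)$. So the second half of \eqref{eqn_goal} holds, $\iota(K^{sm})=K^{top}$, and $\ker\iota\subset K^{sm}$. By Proposition \ref{prop_dax}(2), our $d$ is the classical one, and the composite
\[
K^{sm}\xrightarrow{\ \iota\ }K^{top}\xrightarrow{\ \Dax\ }\Lambda/\Ima d
\]
is the isomorphism of Theorem \ref{thm_smooth}. As the first map is onto, both maps are bijective. This proves \eqref{eqn_goal} and Part (4).

For $k=0,1$, we now know that the composite
\[
\pi_k\Emb^{sm}(I,X)\to\pi_k\Emb^{lf}(I,X)\to\pi_k\Emb^{top}(I,X)
\]
is bijective. Its first map is onto by Proposition \ref{prop_lf}, so its second map is bijective. Every component of $\Emb^{lf}(I,X)$ contains a smooth arc, so Part (1) holds at all base points.

\medskip
\noindent\textbf{The general case.}
It remains to prove \eqref{eqn_goal} and Part (1). Deleting a point of $\partial X\setminus\{p_0,p_1\}$ changes neither the homotopy type of $X$ nor its neat families. By Remark \ref{rem_neat}, we may thus assume that $X$ is non-compact. Quinn's smoothing theorem \cite[Section 8.2]{FQ} says that every connected non-compact topological $4$-manifold, with or without boundary, has a smooth structure. Apply it to the complement of an open collar in which the two germs are vertical, and extend the structure over the collar as a product. The germs are then smooth and transverse to $\partial X$, so the smooth case applies. Neither \eqref{eqn_goal} nor Part (1) refers to the chosen structure, and the proof is complete.
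\end{proof}

\end{document}
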